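\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\Sg}{\mathfrak{S}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\Fil}{\operatorname{Fil}}
\newcommand{\pr}{\operatorname{pr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}
\newtheorem{notterm}[thm]{Notation and Terminology}

\begin{document}

\title[Diagonals and syzygies of the secant variety]{Diagonal arrangements and syzygies of the first secant variety}
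\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a smooth projective variety of dimension $n$, embedded by $\omega_X\otimes A^m\otimes B$ with $A$ very ample and $B$ nef. We prove that its secant variety is projectively normal and satisfies $N_{3,p}$ when $m\geq n+(2p+8)/3$, and that the ideal of the secant variety is generated by cubics when $m\geq n+3$. The main tool is a sharp vanishing theorem for arbitrary unions of thickened pairwise diagonals in a power of $X$.
\end{abstract}

\maketitle

\section{Introduction}

The ground field $\kk$ is algebraically closed of characteristic zero. Let $X$ be a smooth projective variety of dimension $n\geq1$, embedded by the complete linear system of a line bundle $L$, and let $\Sigma$ be its variety of secant lines. We ask how positive $L$ must be for the first syzygies of $\Sigma$ to be linear. Positivity is measured by writing
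$$L=\omega_X\otimes A^m\otimes B,\qquad A\text{ very ample},\quad B\text{ nef}.$$
The model is the theorem of Ein and Lazarsfeld \cite{el} that $X$ itself satisfies $N_p$ for $m\geq n+1+p$.

For a curve of genus $g$, Vermeire \cite{v1} obtained $N_{3,p}$ for $\Sigma$ when $\deg L\geq 2g+3+p$, and Ein, Niu and Park \cite{enp} extended this to all higher secant varieties. In higher dimension, the preprints \cite{v1} and \cite{v2} state the bounds $(p+2)n+1$ and $3n+p$ for $m$, under additional hypotheses such as the ampleness of $\omega_X\otimes A$. Choi, Lacini, Park and Sheridan \cite{clps} proved $N_{3,p}$ for every $X$ and all sufficiently positive $L$.

Effective versions of this last result are recent. For $n\geq2$, Choi and Park \cite{cp} showed that $\Sigma$ is projectively normal if $m\geq2n+2$, and that its ideal is generated by cubics if $m\geq 3n+2$. Lacini \cite{lacini} proved $N_{3,p}$ for
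$$m\geq 2(2n+p)(n+1)+n^2.$$
For projective space there is a precise prediction.

\begin{conj}[\cite{v2}]\label{conj}
If $n\geq2$ and $d\geq3$, then $N_{3,3d-5}$ holds for the secant variety of the Veronese variety $v_d(\PP^n)$.
\end{conj}

\begin{remark}
For a graded module $G$ over the coordinate ring $S$ of the ambient space, put $K_{i,q}(G)=\Tor^S_i(G,\kk)_{i+q}$. Property $N_{3,p}$ \cite{eghp} says that $K_{i,q}(S/I_\Sigma)=0$ for $i\leq p$ and $q\geq3$. No quadric contains $\Sigma$, so for $p\geq1$ this means that $I_\Sigma$ has cubic generators followed by $p-1$ linear steps of syzygies.
\end{remark}

We prove, for every $X$, that $\Sigma$ is projectively normal and satisfies $N_{3,p}$ as soon as
$$m\ \geq\ n+\frac{2p+8}{3},$$
and that $m\geq n+3$ suffices for $p=1$ (Theorem~\ref{main}). In particular $m\geq n+p+2$ suffices for all $p\geq1$. For $p\geq 8$ our bound is smaller than the Ein--Lazarsfeld bound for $X$ itself. For Veronese varieties we obtain half of the range in Conjecture~\ref{conj}, independently of the dimension (Corollary~\ref{veronese}). We do not prove the full conjecture, and we do not claim that the coefficient $2/3$ is optimal. It cannot be lowered below $1/3$ (Remark~\ref{lower}).

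As in \cite{v1}, \cite{enp} and \cite{clps}, the problem is first reduced to vanishing for exterior powers of a kernel bundle on the Hilbert scheme of two points, or on its double cover. There are then two further steps. The first is Theorem~\ref{graph}: the ideal of the diagonals of $X^w$ indexed by the edges of a graph has no higher cohomology once the factor at each vertex $v$ is twisted by $\omega_X\otimes A^{n+\deg v}$. For stars this is essentially the vanishing theorem of \cite{el}, and for two vertices it goes back to \cite{bel}. Secant varieties require graphs with cycles. The second step uses the symmetric group to replace the graph that arises naturally, which has two vertices of degree $w-1$, by a complete tripartite graph whose degrees are about $2w/3$.

\section{Preliminaries}

\begin{notterm}
Let $L$ be very ample, $V=H^0(X,L)$ and $S=\Sym V$. Let $M_L$ and $N_L$ be the kernels of the surjections from $V\otimes\OO_X$ to $L$ and to the bundle of principal parts $P^1(L)$. Thus $M_L/N_L=\Omega_X\otimes L$. Projective bundles parametrize quotients. We use the following objects:
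\begin{itemize}
\item $\sigma:Z\to X\times X$ is the blow-up of the diagonal $\Delta$, with projections $\pi_1,\pi_2:Z\to X$ and involution $\tau$. We write $F_1\boxtimes F_2$ also for $\pi_1^*F_1\otimes\pi_2^*F_2$.
\item $\pi:D=\PP(\Omega_X)\to X$ is the exceptional divisor, so that $\OO_D(1)=\OO_Z(-D)|_D$.
\item $\E=\E_L\subset\pi_1^*L\oplus\pi_2^*L$ is the rank two bundle of pairs that agree on $D$. It is the pullback of the tautological bundle on the Hilbert scheme.
\item $M$ is the kernel of the surjection $V\otimes\OO_Z\to\E$, and $\delta=\det\E=(L\boxtimes L)(-D)$.
\end{itemize}
There are exact sequences
\begin{gather}
0\to(\OO\boxtimes L)(-D)\to\E_L\to L\boxtimes\OO\to0,\label{seqE}\\
0\to M\to\pi_2^*M_L\to(L\boxtimes\OO)(-D)\to0.\label{seqM}
\end{gather}
Finally, we consider the graded $S$-modules
$$R=\bigoplus_{\ell\geq0}H^0(X,L^\ell),\qquad Q=\bigoplus_{\ell\geq0}H^0(Z,S^\ell\E\otimes\delta).$$
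\end{notterm}

The filtration in the proof of part (2) below is the one used in \cite{lacini}.

\begin{lemma}\label{local}
\begin{enumerate}
\item For $\ell\geq1$ there is an exact sequence, with $S^{-1}\E=0$,
$$0\to S^{\ell-2}\E\otimes\delta(-D)\to S^\ell\E\to\E_{L^\ell}\to0.$$
\item We have $\pi_*(\wedge^jM|_D)=\wedge^jN_L$, and $R^i\pi_*(\wedge^jM\otimes\OO_D(c))=0$ for $i>0$ and $c\geq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $u$ is a local equation of $D$, then $(1,1)$ and $(0,u)$ form a local frame of $\E$. Hence the image of $S^\ell\E$ in $\pi_1^*L^\ell\oplus\pi_2^*L^\ell$ is $\E_{L^\ell}$. The kernels of the two maps $\Sym\E\to\Sym\pi_i^*L$ are locally the distinct principal primes generated by $(0,u)$ and $(u,0)$. Their intersection is their product, which gives (1).

Restricting \eqref{seqM} to $D$ and using the relative Euler sequence, we get
$$0\to\pi^*N_L\to M|_D\to\Omega_{D/X}(1)\otimes\pi^*L\to0.$$
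So $\wedge^jM|_D$ is filtered by the bundles $\pi^*(\wedge^{j-b}N_L\otimes L^b)\otimes\Omega^b_{D/X}(b)$, and (2) follows from Bott's formula.
\end{proof}

The next two propositions are a form of the reduction in \cite{v1}, \cite{enp} and \cite{clps}. We include proofs because the normality of $\Sigma$ is not assumed.

\begin{prop}\label{reduce}
Let $p\geq0$. Suppose that $S\to R$ is surjective, that $K_{i,q}(R)=0$ for $i\leq p$, $q\geq3$, and that $K_{i,q}(Q)=0$ for $i\leq p$, $q\geq1$. Then $\Sigma$ is projectively normal and satisfies $N_{3,p}$.
\end{prop}

\begin{proof}
The ring $T=\bigoplus_\ell H^0(Z,S^\ell\E)$ is the section ring of a line bundle on the smooth variety $\PP(\E)$. Hence $T$ and its ring of invariants $T^\tau$ are normal. The image of $\PP(\E)\to\PP(V)$ is $\Sigma$, so the natural map $S\to T^\tau$ has kernel $I_\Sigma$.

The quotient $\E\to L\boxtimes\OO$ induces a map $T^\tau\to R$, which is onto because $S\to R$ is. Let $J$ be its kernel. An invariant section that vanishes in $L^\ell\boxtimes\OO$ also vanishes in $\OO\boxtimes L^\ell$. By Lemma~\ref{local}(1), $J_0=J_1=0$ and
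$$J_{\ell+2}=H^0(Z,S^{\ell}\E\otimes\delta(-D))^\tau,$$
where $\delta$ and $\delta(-D)$ are linearized as subsheaves of $L\boxtimes L$. Now $\tau$ fixes $D$ pointwise. It acts trivially on $\E|_D$, a quotient of $V\otimes\OO_D$, and by $-1$ on $\delta|_D$. Every invariant section of $S^\ell\E\otimes\delta$ therefore vanishes on $D$. Thus $J=Q^\tau(-2)$ is a direct summand of $Q(-2)$, and $K_{i,q}(J)=0$ for $i\leq p$, $q\geq3$.

In particular $J$ is generated by $J_2$, the space of symmetric tensors in $V\otimes V$ vanishing on $\Delta$. These are the polarizations of the quadrics containing $X$, so they lie in the image of $S$. It follows that $S/I_\Sigma=T^\tau$, which is normal. The sequence $0\to J\to S/I_\Sigma\to R\to0$ now gives $N_{3,p}$.
\end{proof}

\begin{prop}\label{koszul}
We have $K_{i,q}(Q)=0$ in each of the following cases:
\begin{enumerate}
\item $q\in\{1,2\}$ and $H^1(Z,\delta)=H^q(Z,\wedge^{i+q}M\otimes\delta)=0$;
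\item $q\geq2$ and
$$H^1(Z,\wedge^{i+1}M\otimes S^{q-1}\E\otimes\delta)=H^1(Z,\wedge^{i}M\otimes S^{q-2}\E\otimes\delta^2)=0.$$
\end{enumerate}
\end{prop}

\begin{proof}
We work on $\PP(\E)$ and omit pullbacks from $Z$. Let $\widetilde M$ be the kernel of $V\otimes\OO\to\OO(1)$. We have exact sequences
\begin{gather*}
0\to\wedge^{a}\widetilde M\to\wedge^aV\otimes\OO\to\wedge^{a-1}\widetilde M\otimes\OO(1)\to0,\\
0\to\wedge^aM\to\wedge^a\widetilde M\to\wedge^{a-1}M\otimes\delta\otimes\OO(-1)\to0.
\end{gather*}
By the first, $K_{i,q}(Q)$ embeds in $H^1(\wedge^{i+1}\widetilde M\otimes\delta\otimes\OO(q-1))$. If $q=2$ and $H^1(\delta)=0$, this group embeds in turn in $H^2(\wedge^{i+2}\widetilde M\otimes\delta)$. Both assertions follow by twisting the second sequence and pushing it down to $Z$.
\end{proof}

\section{Vanishing for Diagonal Arrangements}

\begin{notation}
Fix a very ample line bundle $A$ and put $U=H^0(X,A)$. A line bundle $F$ \textbf{has level $s$} if $F\otimes\omega_X^{-1}\otimes A^{-n-s}$ is nef. It then has every smaller level as well. Put
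$$W_X=\Omega_{\PP(U)}|_X=M_A\otimes A^{-1},\qquad N_X=N_A\otimes A^{-1},\qquad\kappa=\omega_X\otimes A^{n+1}.$$
Thus $N_X$ is the conormal bundle and $W_X/N_X=\Omega_X$. The line bundle $\kappa=\det P^1(A)$ is globally generated.

A \textbf{graph} $\Gamma$ has vertices $1,\dots,w$, no loops, and $c_{uv}\geq0$ edges joining $u$ to $v$. We write $e$ for the number of edges and $\deg v=\sum_uc_{uv}$. On $X^w$ we put
$$\I_\Gamma=\bigcap_{u<v}\I_{\Delta_{uv}}^{\,c_{uv}},$$
where $\Delta_{uv}$ is the diagonal $x_u=x_v$.
\end{notation}

We will use the finite Koszul resolution
\begin{equation}\label{linear}
\cdots\to\wedge^{i+3}U\otimes A^{-2}\to\wedge^{i+2}U\otimes A^{-1}\to\wedge^{i+1}U\otimes\OO_X\to\wedge^iM_A\otimes A\to0.
\end{equation}
The idea of controlling exterior powers of the conormal bundle by means of $\kappa$ comes from \cite{el}. For the fiber product argument in the next proof, compare \cite{manivel} and \cite{lacini}.

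\begin{lemma}\label{kodaira}
Let $k,i_1,\dots,i_\rho\geq0$ and $a=\sum i_\nu$. Let $F$ have level $-k$, and let $G$ be a tensor product of bundles of the form $\wedge^iM_A\otimes A$. Then
$$H^q(X,\wedge^{i_1}N_X\otimes\cdots\otimes\wedge^{i_\rho}N_X\otimes\kappa^\rho\otimes G\otimes F)=0\qquad\text{for }q>k+a.$$
\end{lemma}

\begin{proof}
By \eqref{linear}, $G$ has a finite left resolution whose $j$-th term is a sum of copies of $A^{-j}$. So we may assume $G=\OO_X$. We may also assume $k+a<n$, since otherwise $q>n$. Then $F\otimes A^{-a}=\omega_X\otimes A'$ with $A'$ ample, and our bundle is $\omega_X\otimes A'\otimes\kappa^\rho\otimes\bigotimes_\nu\wedge^{i_\nu}N_A$.

Put $J=P^1(A)$. The exact sequences
$$0\to\wedge^iN_A\to\wedge^iU\otimes\OO_X\to\wedge^{i-1}U\otimes J\to\cdots\to S^iJ\to0$$
give our bundle a right resolution of length at most $a$ by sums of bundles $\omega_X\otimes A'\otimes\kappa^\rho\otimes\bigotimes_\nu S^{s_\nu}J$. Let $Y$ be the fiber product of $\rho$ copies of $\PP(J)$ over $X$. Such a bundle is the derived direct image of
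$$\omega_Y\otimes A'\otimes\OO_Y(s_1+n+1,\dots,s_\rho+n+1).$$
As $J$ is globally generated, this is $\omega_Y$ twisted by an ample line bundle. It has no higher cohomology by Kodaira vanishing.
\end{proof}

We will meet complexes built from $\Omega_X$ and $W_X$. To apply Lemma~\ref{kodaira} to them, we resolve them functorially.

A \textbf{pair} is an inclusion $N\subset W$ of finite-dimensional vector spaces, and we write $\Omega=W/N$. A morphism of pairs is a linear map $W\to W'$ carrying $N$ into $N'$. Let $\mathcal F_t$ be the abelian category of functors from pairs to finite-dimensional vector spaces that are given on morphisms by homogeneous polynomials of degree $t$. Such a functor can be evaluated on the subbundle $N_X\subset W_X$, and evaluation is exact.

For $\Phi\in\mathcal F_t$, the bifunctor $(N,\Omega)\mapsto\Phi(N\subset N\oplus\Omega)$ is a direct sum of products of Schur functors $S_\alpha N\otimes S_\beta\Omega$. We say that $\Phi$ has \textbf{width at most $g$} if $\beta_1\leq g$ in every summand. Equivalently, each vector in a basis of $\Omega$ occurs with weight at most $g$. This property passes to subquotients.

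\begin{lemma}\label{functor}
Let $\rho,r,g\geq0$. Let $C$ be a bounded chain complex in $\mathcal F_t$ with $C_h=0$ for $h<0$, and assume that
\begin{enumerate}
\item each $C_h$ is a direct summand of a direct sum of functors of the form $W^{\otimes b}\otimes S^{s_1}\Omega\otimes\cdots\otimes S^{s_\rho}\Omega$;
\item each $H_h(C)$ has width at most $g$, and $H_h(C)=0$ for $h<t-r$.
\end{enumerate}
If $k\geq0$ and $F$ has level $r+g-k$, then
$$\HH^q\big(X,C(N_X\subset W_X)\otimes\kappa^\rho\otimes F\big)=0\qquad\text{for }q>k,$$
where $C_h$ is placed in cohomological degree $-h$.
\end{lemma}

\begin{proof}
We first describe the projective objects of $\mathcal F_t$. Put $P^a=N^{\otimes a}\otimes W^{\otimes(t-a)}$ for $0\leq a\leq t$. A morphism from the pair $(\kk^a\subset\kk^t)$ to $(N\subset W)$ is a list of $a$ vectors in $N$ and $t-a$ vectors in $W$. If $\xi\in\Phi(\kk^a\subset\kk^t)$ has weight $(1,\dots,1)$ for the diagonal torus, its image under such a morphism is multilinear in these vectors. Hence $\Hom(P^a,\Phi)$ is this weight space. It is exact in $\Phi$, and the Schur decomposition above shows that it is nonzero for some $a$ when $\Phi\neq0$. So $\bigoplus_aP^a$ is a projective generator, and $\mathcal F_t$ is equivalent to the category of finite modules over a finite-dimensional algebra.

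The same description gives $\operatorname{End}(P^a)=\kk[\Sg_a\times\Sg_{t-a}]$. The indecomposable projectives are therefore the functors $S_\alpha N\otimes S_\beta W$ with $|\alpha|+|\beta|=t$. The unique simple quotient of $S_\alpha N\otimes S_\beta W$ is $S_\alpha N\otimes S_\beta\Omega$.

Say that $(\alpha,\beta,h)$ \emph{occurs} in a bounded complex if $S_\alpha N\otimes S_\beta W$ is a summand of the $h$-th term of its minimal projective resolution. This happens exactly when the complex has a nonzero morphism to $(S_\alpha N\otimes S_\beta\Omega)[h]$ in the derived category. A triple occurring in $C$ thus occurs in some $C_j[j]$, and also in some $H_j(C)[j]$. We use both facts.

The functor $S^s\Omega$ has a finite projective resolution with $i$-th term $\wedge^iN\otimes S^{s-i}W$. Taking tensor products and using (1), we see that the minimal resolution of $C$ is bounded, and that every triple occurring in $C$ satisfies
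\begin{equation}\label{alpha}
\alpha_1\leq\rho,\qquad h\geq|\alpha|.
\end{equation}
Next, $S_\alpha N\otimes S_\beta W$ has the same width $\beta_1$ as its simple quotient. So the projective cover of a functor of width at most $g$ has width at most $g$, and the same holds for its whole minimal resolution. By (2), every triple occurring in $C$ also satisfies
\begin{equation}\label{beta}
\beta_1\leq g,\qquad h\geq t-r.
\end{equation}

It remains to show, for these triples and $q>k$, that
$$H^{q+h}(X,S_\alpha N_X\otimes S_\beta W_X\otimes\kappa^\rho\otimes F)=0.$$
By \eqref{alpha}, $S_\alpha N_X$ is a summand of a product of $\rho$ exterior powers of $N_X$. By \eqref{beta}, $S_\beta W_X\otimes A^{|\beta|+g}=S_\beta M_A\otimes A^g$ is a summand of a product of $g$ bundles of the form $\wedge^iM_A\otimes A$. The remaining factor $F\otimes A^{-|\beta|-g}$ has level $r-|\beta|-k$, and
$$r-|\beta|-k\geq-(k+h-|\alpha|),\qquad k+h-|\alpha|\geq0.$$
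Lemma~\ref{kodaira} gives vanishing in degrees greater than $k+h$, as required.
\end{proof}

We now construct the linear model of a diagonal arrangement. Let $\Gamma$ be a graph, with its edges oriented arbitrarily, and let $N\subset W$ be a pair. Let $H\subset\kk^w$ be spanned by the differences $\mathbf e_v-\mathbf e_u$ of basis vectors, and put $P=\Sym(\Omega\otimes H)$. Let $I_{uv}\subset P$ be the ideal generated by $\Omega\otimes(\mathbf e_v-\mathbf e_u)$, and put $I_\Gamma=\bigcap I_{uv}^{c_{uv}}$.

For an edge $\epsilon$ from $u$ to $v$, let $K^\epsilon=P\otimes\wedge^\bullet W$ be the Koszul complex of $W\to\Omega\otimes(\mathbf e_v-\mathbf e_u)$. Given a family $\mathbf i=(i_\epsilon)$ of nonnegative integers indexed by the edges, let $\Gamma(\mathbf i)$ be the graph on the same vertices whose edges are those with $i_\epsilon=0$. Define
\begin{equation}\label{complex}
C(\Gamma)_h=\bigoplus_{\sum i_\epsilon=h}I_{\Gamma(\mathbf i)}\otimes\bigotimes_\epsilon\wedge^{i_\epsilon}W .
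\end{equation}
This is a subcomplex of $\bigotimes_\epsilon K^\epsilon$, because $I_{uv}I_{\Gamma'}\subset I_{\Gamma'+\epsilon}$ for every graph $\Gamma'$. Note that $C(\Gamma)_0=I_\Gamma$. If $W$ and $\Omega$ are given degree one, the part $C(\Gamma)^t$ of degree $t$ is a complex in $\mathcal F_t$.

The degree estimate in the next proof is a version of the regularity bound of Derksen and Sidman \cite{ds}; see \cite{derksen} for related complexes indexed by subarrangements. We also need an estimate on the width.

\begin{lemma}\label{model}
If $\Gamma$ is connected and $w\geq2$, then $H_h(C(\Gamma)^t)$ has width at most $e-w+1$, and it vanishes for $t>h+e-1$.
\end{lemma}

\begin{proof}
Every pair is a retract of one with $\Omega\neq0$, so it is enough to consider such pairs. Choose a splitting $W=N\oplus\Omega$ and a basis of $\Omega$. Give one basis vector weight one, and give the other basis vectors and $N$ weight zero. Let $\mm$ be the irrelevant ideal of $P$. By induction on $w+e$ we prove the lemma together with the following statement, for all graphs:
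\begin{itemize}
\item[$(*)$] $H^i_\mm(I_\Gamma)$ lies in degrees $\leq e-i$ and in weights $\leq e-w+1$.
\end{itemize}
For $w=1$ we have $I_\Gamma=P=\kk$, and $(*)$ holds. If $\Gamma$ is a disjoint union of $\Gamma_1$ and $\Gamma_2$, then $I_\Gamma=I_{\Gamma_1}\otimes_\kk I_{\Gamma_2}\otimes_\kk\Sym\Omega$. The only local cohomology of $\Sym\Omega$ has index $\dim\Omega$, and it lies in degrees $\leq-\dim\Omega$ and weights $\leq-1$. So $(*)$ follows from the K\"unneth formula.

Let $\Gamma$ be connected with $w\geq2$, and write $C=C(\Gamma)$. Let $\epsilon$ be an edge from $u$ to $v$. Away from the zero set of $I_{uv}$ we have $C=K^\epsilon\otimes C(\Gamma-\epsilon)$, and $K^\epsilon$ is locally contractible there. As $\Gamma$ is connected, $C$ is exact away from the origin. Hence $\HH^i_\mm(C)=H_{-i}(C)$ for all $i$.

Consider a summand of $C_j$ with $j\geq1$, and let $e'\leq e-1$ be the number of edges of $\Gamma(\mathbf i)$. The factor $\bigotimes\wedge^{i_\epsilon}W$ has degree $j$ and weights at most $e-e'$. By induction, $H^{i+j}_\mm(C_j)$ lies in degrees $\leq e-1-i$ and in weights $\leq e-w+1$. The same is then true of $\HH^i_\mm(C/C_0)$, for every integer $i$.

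We have $H^0_\mm(I_\Gamma)=0$. For $h\geq0$, the long exact sequence of local cohomology therefore embeds $H_h(C)$ in $\HH^{-h}_\mm(C/C_0)$, which proves the lemma for $\Gamma$. For $i\geq1$ it shows that $H^i_\mm(I_\Gamma)$ is a quotient of $\HH^{i-1}_\mm(C/C_0)$, which proves $(*)$.
\end{proof}

\begin{thm}\label{graph}
Let $\Gamma$ be a graph and let $k_1,\dots,k_w\geq0$. For each vertex $v$, let $L_v$ be a line bundle on $X$ of level $\deg v-k_v$. Then
$$H^q\big(X^w,\I_\Gamma\otimes(L_1\boxtimes\cdots\boxtimes L_w)\big)=0\qquad\text{for }q>k_1+\cdots+k_w.$$
In particular, all higher cohomology vanishes if each $L_v$ has level $\deg v$.
\end{thm}

\begin{proof}
Put $k=\sum k_v$ and $\LL=L_1\boxtimes\cdots\boxtimes L_w$, and induct on $w+e$. The case $w=1$ is contained in Lemma~\ref{kodaira}. If $\Gamma$ is disconnected, then $\I_\Gamma$ is an exterior tensor product and the K\"unneth formula applies. So let $\Gamma$ be connected with $w\geq2$.

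For an edge $\epsilon$ from $u$ to $v$, evaluation of sections gives a map
$$\pr_u^*M_A\otimes\pr_v^*A^{-1}\to\OO_{X^w}$$
with image $\I_{\Delta_{uv}}$. Let $\mathcal K^\epsilon$ be its Koszul complex. As in \eqref{complex}, the sheaves
$$\C_h=\bigoplus_{\sum i_\epsilon=h}\I_{\Gamma(\mathbf i)}\otimes\bigotimes_\epsilon\mathcal K^\epsilon_{i_\epsilon}$$
form a complex $\C$ with $\C_0=\I_\Gamma$. By the argument in Lemma~\ref{model}, it is exact away from the small diagonal. It suffices to prove, for $q>k$, that
\begin{equation}\label{two}
H^{q+h-1}(\C_h\otimes\LL)=0\quad(h\geq1)\qquad\text{and}\qquad\HH^q(\C\otimes\LL)=0.
\end{equation}

For $i\geq1$ write
$$\mathcal K^\epsilon_i=\pr_u^*(\wedge^iM_A\otimes A)\otimes\pr_v^*A^{-(i-1)}\otimes\big(\pr_u^*A^{-1}\otimes\pr_v^*A^{-1}\big).$$
The last factor lowers the levels at $u$ and $v$ by one, just as deleting $\epsilon$ lowers the degrees. In a summand of $\C_h$ with $h\geq1$, the middle factors raise $\sum k_v$ by at most $h-1$. Resolve the first factors by \eqref{linear}. The $j$-th term of the resulting resolution raises $\sum k_v$ by a further $j$. The first part of \eqref{two} now follows from the inductive hypothesis for the graphs $\Gamma(\mathbf i)$.

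For the second part, let $\mathcal J$ be the ideal of the small diagonal $X\subset X^w$, with $\mathcal J^a=\OO$ for $a\leq0$. Filter $\C$ by the subcomplexes
$$\Fil^t\C_h=\bigoplus_{\sum i_\epsilon=h}\big(\I_{\Gamma(\mathbf i)}\cap\mathcal J^{t-h}\big)\otimes\bigotimes_\epsilon\mathcal K^\epsilon_{i_\epsilon}\qquad(t\geq0).$$
The associated graded ring of $\OO_{X^w}$ is $\Sym(\Omega_X\otimes H)$. Local coordinates $x$ on $X$ identify the completion along the small diagonal with a power series ring over $\OO_X$ in the differences $x^{(v)}-x^{(1)}$. There $\I_{\Delta_{uv}}$ is generated by the linear forms $x^{(v)}-x^{(u)}$. Completion commutes with finite intersections, so the associated graded ideal of $\I_{\Gamma(\mathbf i)}$ is the model ideal $I_{\Gamma(\mathbf i)}$. Moreover $\mathcal K^\epsilon_1$ restricts to $W_X$ on the small diagonal, and its map to $\mathcal J/\mathcal J^2$ is the natural map $W_X\to\Omega_X\otimes(\mathbf e_v-\mathbf e_u)$. Therefore
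$$\Fil^t\C/\Fil^{t+1}\C\cong C(\Gamma)^t(N_X\subset W_X).$$

By Lemma~\ref{model}, these complexes are exact for all $t\geq t_0$, for some $t_0$. Each homology sheaf $\mathcal H$ of $\Fil^{t_0}\C$ is then represented by cycles in $\Fil^t\C$ for arbitrarily large $t$. The Artin--Rees lemma gives $\mathcal H=\mathcal J\mathcal H$. As $\mathcal H$ is supported on the small diagonal, $\mathcal H=0$. So it is enough to prove the vanishing of $\HH^q$ for each $C(\Gamma)^t(N_X\subset W_X)\otimes\LL|_X$.

Each graded piece of $I_{\Gamma(\mathbf i)}$ is a subfunctor of a symmetric power of $\Omega\otimes H=\Omega^{\oplus(w-1)}$. It is a direct summand, since polynomial functors of $\Omega$ are semisimple. Together with Lemma~\ref{model}, this shows that $C(\Gamma)^t$ satisfies the hypotheses of Lemma~\ref{functor} with
$$\rho=w-1,\qquad r=e-1,\qquad g=e-w+1.$$
Since $\sum\deg v=2e$, we have $\LL|_X=\kappa^{w-1}\otimes F$, where $F$ has level $2e-(w-1)-k\geq r+g-k$. Lemma~\ref{functor} completes the proof.
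\end{proof}

\begin{remark}
The levels in Theorem~\ref{graph} are sharp for every graph. Take $(X,A)=(\PP^1,\OO(1))$ and $L_v=\omega_X\otimes A^{1+s_v}$. Then $\I_\Gamma\otimes\LL$ is the line bundle of multidegree $(s_v-\deg v-1)_v$. It has nonzero $H^1$ if $s_v=\deg v-1$ at one vertex and $s_v>\deg v$ at the others.
\end{remark}

\section{Main Results}

From now on $L=\omega_X\otimes A^m\otimes B$ with $B$ nef and $s=m-n\geq3$. Thus $L$ has level $s$. By Kodaira vanishing and Castelnuovo--Mumford regularity, $L$ has no higher cohomology and $L\otimes A^{-1}$ is globally generated, so $L$ is very ample.

\subsection{Kernel Bundles}

We first translate Theorem~\ref{graph} into statements on $X$ and on $Z$. For stars the translation is standard; compare \cite{inamdar}.

\begin{lemma}\label{star}
If $F$ has level $j$, then $H^1(X,\wedge^jM_L\otimes F)=0$. If $F$ has level $2j$, then $H^1(X,\wedge^jN_L\otimes F)=0$.
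\end{lemma}

\begin{proof}
The derived direct image of $\I_\Delta^c\otimes(\OO\boxtimes L)$ on the first factor is $M_L$ for $c=1$ and $N_L$ for $c=2$. Let $\Gamma$ have a central vertex joined by $c$ edges to each of $j$ others. Since $\OO/\I_\Delta^c$ is flat over the first factor, $\I_\Gamma$ is the tensor product of the $j$ ideals defining it. By the K\"unneth formula over the central factor, $\I_\Gamma\otimes(F\boxtimes L^{\boxtimes j})$ has the same cohomology as $M_L^{\otimes j}\otimes F$, respectively $N_L^{\otimes j}\otimes F$. Apply Theorem~\ref{graph} and pass to a direct summand.
\end{proof}

Let $\Gamma_{j,c}$ be the graph on $j+2$ vertices in which $1$ and $2$ are joined by $c$ edges, and each other vertex is joined once to $1$ and once to $2$. The group $\Sg_j$ permutes the last $j$ vertices.

\begin{lemma}\label{translate}
Let $c\geq1$, and let $F_1,F_2$ be line bundles on $X$. Then $H^q(Z,\wedge^jM\otimes(F_1\boxtimes F_2)(-cD))$ is isomorphic to the $\Sg_j$-alternating part of
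$$H^q\big(X^{j+2},\I_{\Gamma_{j,c}}\otimes(F_1\boxtimes F_2\boxtimes L^{\boxtimes j})\big).$$
\end{lemma}

\begin{proof}
Let $\mathcal G\subset\wedge^jV\otimes\I_\Delta^c$ be the subsheaf on $X\times X$ killed by contraction with both evaluation maps $V\to\pr_i^*L$. We show that both groups equal $H^q(\mathcal G\otimes(F_1\boxtimes F_2))$.

On $Z$, the common kernel of the two contractions on $\wedge^jV\otimes\OO_Z$ is $\wedge^jM$, since both subsheaves are saturated and they agree off $D$. Hence $\sigma_*(\wedge^jM(-cD))=\mathcal G$. The higher direct images vanish for $c\gg0$ by relative Serre vanishing. They vanish for all $c\geq1$ by Lemma~\ref{local}(2) and descending induction.

Now let $f:X^{j+2}\to X\times X$ be the projection to the first two factors, and put $\mathcal G'=\I_{\Gamma_{j,c}}\otimes(\OO\boxtimes\OO\boxtimes L^{\boxtimes j})$. By the definition of $\I_{\Gamma_{j,c}}$, the alternating part of $f_*\mathcal G'\subset V^{\otimes j}\otimes\OO$ is $\mathcal G$. The last $j$ vertices have degree $2\leq s$. So Theorem~\ref{graph} shows that $\mathcal G'\otimes f^*(A^a\boxtimes A^a)$ has no higher cohomology for $a\gg0$. This forces $R^if_*\mathcal G'=0$ for $i>0$.
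\end{proof}

Parts (2) and (3) of the next proposition are where the symmetric group lowers the degrees.

\begin{prop}\label{vanish}
For $q\geq1$ we have $H^q(Z,\wedge^jM\otimes(F_1\boxtimes F_2)(-cD))=0$ in each of the following cases:
\begin{enumerate}
\item $c\geq1$, and both $F_1$ and $F_2$ have level $j+c$;
\item $c=1$, $F_1=L$, $F_2$ has level $j+1$, and $j+3\leq2s$;
\item $c=1$, $F_1=F_2=L$, and $2j+4\leq3s$.
\end{enumerate}
\end{prop}

\begin{proof}
Case (1) follows from Lemma~\ref{translate} and Theorem~\ref{graph}. It contains the other cases when $j=0$, so assume $j\geq1$.

Put $w=j+2$ and $\LL=F_1\boxtimes F_2\boxtimes L^{\boxtimes j}$. Let $K$ be the complete simple graph on $w$ vertices, and put $\mathsf H=H^q(X^w,\I_K\otimes\LL)$. Let $\Theta$ be the set of all vertices in case (3), and the set of vertices other than $2$ in case (2). Every vertex of $\Theta$ carries the line bundle $L$, so the symmetric group of $\Theta$ acts on $\mathsf H$.

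Divide $\Theta$ into blocks whose sizes form a partition $\mu$. Let $\Sg_\mu$ be the corresponding Young subgroup, and let $K_\mu$ be obtained from $K$ by deleting the edges inside each block. An $\Sg_\mu$-alternating section of $\LL$ over an invariant open set vanishes on $\Delta_{uv}$ whenever $u$ and $v$ lie in the same block. So the direct images of $\I_K\otimes\LL$ and $\I_{K_\mu}\otimes\LL$ on $X^w/\Sg_\mu$ have the same alternating part. Consequently the $\Sg_\mu$-alternating part $\mathsf H_\mu$ of $\mathsf H$ equals that of $H^q(X^w,\I_{K_\mu}\otimes\LL)$.

By Young's rule, the irreducible representation indexed by $\lambda$ has a nonzero $\Sg_\mu$-invariant vector exactly when $\lambda$ dominates $\mu$. Applying this to $\mathsf H\otimes\operatorname{sgn}$, we see that $\mathsf H_\mu=0$ implies $\mathsf H_{\mu'}=0$ for every $\mu'$ dominating $\mu$. By Lemma~\ref{translate}, the group in the proposition is $\mathsf H_{\mu'}$, with $\mu'=(j,1)$ in case (2) and $\mu'=(j,1,1)$ in case (3).

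In case (2), let $\mu$ be the partition of $j+1$ into two parts that are as equal as possible. In $K_\mu$, vertex $2$ has degree $j+1$, and the others have degree at most $\lceil(j+1)/2\rceil+1\leq s$. In case (3), let $\mu$ be the partition of $w$ into three parts that are as equal as possible. Then all degrees in $K_\mu$ are at most $\lceil2w/3\rceil\leq s$. In both cases $\mu'$ dominates $\mu$, and $\mathsf H_\mu=0$ by Theorem~\ref{graph}.
\end{proof}

\begin{cor}\label{double}
If $j+3\leq2s$ and $F$ has level $2j+2$, then
$$H^1\big(Z,\wedge^jM\otimes(L\boxtimes F)(-2D)\big)=0.$$
\end{cor}

\begin{proof}
Put $\mathcal G=\wedge^jM\otimes(L\boxtimes F)(-D)$. By Proposition~\ref{vanish}(2), $H^1(\mathcal G)=0$. So it suffices to extend every section of $\mathcal G|_D$ to $Z$. From \eqref{seqM} we get an exact sequence of vector bundles
$$0\to\wedge^{j+1}M\otimes\pi_2^*F\to\pi_2^*(\wedge^{j+1}M_L\otimes F)\to\mathcal G\to0.$$
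Restrict it to $D$. By Lemmas~\ref{local}(2) and~\ref{star},
$$H^1(D,\wedge^{j+1}M|_D\otimes\pi^*F)=H^1(X,\wedge^{j+1}N_L\otimes F)=0.$$
Every section of $\mathcal G|_D$ therefore comes from $H^0(X,\wedge^{j+1}M_L\otimes F)$, and pulling back by $\pi_2$ extends it to $Z$.
\end{proof}

\subsection{Syzygies of the Secant Variety}

\begin{thm}\label{main}
Let $X$ be a smooth projective variety of dimension $n$, embedded by $L=\omega_X\otimes A^m\otimes B$ with $A$ very ample and $B$ nef. Let $p\geq0$, and assume that either
\begin{enumerate}
\item[(a)] $m\geq n+(2p+8)/3$, or
\item[(b)] $p=1$ and $m\geq n+3$.
\end{enumerate}
Then $\Sigma$ is projectively normal and satisfies $N_{3,p}$.
\end{thm}

\begin{proof}
We begin with the numerical consequences of the hypotheses.

In case (a), $3s\geq2p+8$. This gives $s\geq3$ and $p\leq2(s-3)$. Since $\kappa$ is nef, $L^a$ has level $\lambda(a)=a(s-1)+1$ for $a\geq1$. Put $q_0=3$.

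In case (b) we may assume that $s=3$ and that $L$ does not have level $4$, as otherwise (a) applies. If $(X,A)=(\PP^n,\OO(1))$, then $L=\OO(2)$ and $\Sigma$ is the variety of symmetric matrices of rank at most two. It is projectively normal, with ideal generated by the $3\times3$ minors \cite[\S6.3]{weyman}. For any other $(X,A)$, the bundle $\omega_X\otimes A^n$ is globally generated. Indeed, each point of $X$ lies on a smooth curve section $Y$ of degree at least two, the bundle $\omega_Y\otimes A$ is globally generated, and its sections lift to $\omega_X\otimes A^n$ by Kodaira vanishing. So $L^a$ has level $\lambda(a)=3a$. Put $q_0=2$.

In both cases we have $p+4\leq2s$ and
\begin{align}
2(p+q)+4&\leq3s&&\text{for }q<q_0,\label{n1}\\
\lambda(a)&\geq p+1+2a&&\text{for }a\geq2,\label{n2}\\
\lambda(q)&\geq2p+4&&\text{for }q\geq q_0.\label{n3}
\end{align}

We check the hypotheses of Proposition~\ref{reduce}. For $q\geq2$, the group $K_{i,q}(R)$ embeds in $H^1(X,\wedge^{i+1}M_L\otimes L^{q-1})$. By Lemma~\ref{star} this vanishes when $i=0$, so $S\to R$ is onto. By \eqref{n2} it also vanishes when $i\leq p$ and $q\geq3$.

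It remains to prove $K_{i,q}(Q)=0$ for $i\leq p$ and $q\geq1$. For $q<q_0$ this follows from Proposition~\ref{koszul}(1), Proposition~\ref{vanish}(3) and \eqref{n1}.

Let $q\geq q_0$. By Lemma~\ref{local}(1) and \eqref{seqE}, the bundle $S^\ell\E$ is filtered by the line bundles
$$(L^{\ell-t}\boxtimes L^{t})(-2tD)\quad(0\leq2t\leq\ell),\qquad(L^{t}\boxtimes L^{\ell-t})(-(2t+1)D)\quad(0\leq2t<\ell).$$
Hence $S^{q-1}\E\otimes\delta$ and $S^{q-2}\E\otimes\delta^2$ are filtered by line bundles $\Xi$ of three kinds:
\begin{enumerate}
\item[(i)] $(L^a\boxtimes L^b)(-cD)$ with $a,b\geq2$ and $1\leq c\leq2\min(a,b)$;
\item[(ii)] $(L^q\boxtimes L)(-D)$;
\item[(iii)] $(L\boxtimes L^q)(-2D)$.
\end{enumerate}
We claim that $H^1(Z,\wedge^jM\otimes\Xi)=0$ for $j\leq p+1$. Note that $j+3\leq2s$. For (i), use Proposition~\ref{vanish}(1) and \eqref{n2}. For (ii), apply $\tau$ and use Proposition~\ref{vanish}(2) and \eqref{n2}. For (iii), use Corollary~\ref{double} and \eqref{n3}. Proposition~\ref{koszul}(2) now gives $K_{i,q}(Q)=0$.
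\end{proof}

On $\PP^n$ the bundle $\OO(d)$ corresponds to $m=n+d+1$, which gives:

\begin{cor}\label{veronese}
For all $n\geq1$ and $d\geq2$, the secant variety of $v_d(\PP^n)$ satisfies $N_{3,p}$ whenever $p\leq(3d-5)/2$.\qed
\end{cor}

\begin{remark}\label{lower}
Any bound valid for all $X$ must grow at least linearly in both $n$ and $p$. On $\PP^n$ one needs $m\geq n+2$ just to have an embedding. If $X$ is a plane cubic, $A=\OO_X(1)$, $B=\OO_X$ and $m\geq2$, then $L$ embeds $X$ as an elliptic normal curve of degree $3m$. The minimal resolution of $S/I_\Sigma$ has length $3m-4$ and ends with $S(-3m)$ \cite{vbh}. So $N_{3,p}$ requires $m\geq(p+5)/3$. The best coefficient of $p$ in a bound of the form in Theorem~\ref{main} therefore lies between $1/3$ and $2/3$. Conjecture~\ref{conj} predicts that $1/3$ suffices for projective space.
\end{remark}

\end{document}
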